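\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\IN{\mathbb N}
\def\IQ{\mathbb Q}
\def\IR{\mathbb R}
\def\an{\mathrm{an}}
\def\ma{\mathcal}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent{\bf Proof:}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\step}[1]{\par\vspace{0.2cm}\noindent{\bf Step #1:}}
\newcommand{\epf}{\hspace*{\fill}$\Box$\par}

\begin{document}
\begin{center}
{\bf\Large Embedding logarithms on non-archimedean models of $T_\an$ into models of
$T_{\an,\exp}$ by means of convergent power series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}\noindent{\footnotesize{\bf Abstract.}
Let $R$ be a model of the theory $T_\an$ whose value group has finite archimedean rank.
Kaiser has defined logarithms on $R$ with values in a polynomial ring over $R$, and has based a
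Lebesgue theory on the theorem that each of them embeds into a model of $T_{\an,\exp}$.
We prove this theorem directly from quantifier elimination for $T_\an$, by factoring a monomial
out of a convergent power series. Generalized power series, logarithmic-exponential series and
the model theory of exponentiation are not needed. Every sufficiently saturated model of
$T_{\an,\exp}$ can be taken as the target.

\vspace{0.3cm}\noindent
{\itshape Mathematics Subject Classification:} 03C64, 03H05, 06F20, 12J25, 32B20\\
{\itshape Keywords and phrases:} Restricted analytic functions, non-archimedean models,
logarithms, sections, convergent power series}

\section*{Introduction}

The volumes of the members of a globally subanalytic family are given by a polynomial in
globally subanalytic functions and their logarithms (see Comte, Lion and Rolin [1]). To measure
sets in a non-archimedean model $R$ of the theory $T_\an$ of the real field with restricted
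analytic functions one therefore needs a logarithm on all of $R_{>0}$. The model itself provides
one only for the elements of valuation zero.

Continuing his work [7] on archimedean value groups, Kaiser [8] treats value groups of finite
archimedean rank $\ell$. He attaches to every so-called logarithmic datum a logarithm
$R_{>0}\to R[X_1,\ldots,X_\ell]$. His central result [8, Theorem 3.2] says that the ordered
polynomial ring can be placed inside a model of $T_{\an,\exp}$ in such a way that this logarithm
becomes the logarithm of that model. Constructible functions and integration on $R$ are built on
this.

The proof in [8], the only one we know, combines the following results.
\begin{itemize}
\item Generalized power series fields with divisible exponent group are models of $T_\an$, and
$R$ embeds into such a field along any given section (Van den Dries, Macintyre and Marker [3]).
\item The logarithmic-exponential series over a model of $T_{\an,\exp}$ form again a model of
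$T_{\an,\exp}$ (see [4]).
\item The Keisler--Shelah theorem, which supplies a non-archimedean field of coefficients for
these series.
\end{itemize}
We use none of them. Apart from textbook facts, our only input is the quantifier elimination of
Denef and Van den Dries [2], on which [3] already rests.

The idea is that there is no need to expand the elements of $R$ into series. The logarithm
prescribes the embedding only on the monomials, that is, on the image of the section. So it is
enough to check that this prescription preserves formulas; saturation takes care of the rest of
$R$. A formula involves finitely many monomials, and ordinary convergent power series suffice to
compute with these. Our argument also repairs a point in [8] concerning the ordering for
$\ell\geq 2$ (see Remark 3.3).

The statement on monomials (Proposition 2.3) is not new in itself. It can be derived from the
valuation theory in [3, Section 3], or from the quantifier elimination of Kaplan and Kesting
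[9, Theorem 2.1] for power bounded fields with a monomial group, which relies on the Wilkie
inequality. Our contribution is the reduction to this statement and its short direct proof. The
technique of that proof is classical. Monomial substitutions were used in this way by Zariski
[11], and similar computations occur for grid-based series (see Van der Hoeven [6]). Lemma 2.1 is
the easy divisible case of a result on ordered groups going back to Zariski [11] and Elliott [5]
(see also De Moraes and Novacoski [10]).

Section 1 fixes the setting and recalls the logarithms of [8]. Section 2 deals with monomials.
In Section 3 we deduce the embedding theorem, and we close by recalling how it yields the
Lebesgue measure.

\section{Preliminaries}

\subsection{Notations}

We write $\IN=\{1,2,\ldots\}$, $\IN_0=\IN\cup\{0\}$ and $\langle x,y\rangle=\sum_i x_iy_i$.
The group $\IR^\ell_\mathrm{anlex}$ is $\IR^\ell$ with the antilexicographical ordering: a vector
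is positive if its last non-zero entry is positive.

Let $M$ be an ordered field containing $\IR$. Its set of infinitesimals is $\mathfrak{m}_M$, and
$\ma{I}_M=\{a\in M\mid a>\IR\}$. The standard valuation $v$ has the bounded elements as its
valuation ring, so $v$ is positive on $\mathfrak{m}_M$. For $a,b>1$ the relation $a\prec b$ means
that $a^n<b$ for all $n\in\IN$.

\subsection{Restricted analytic functions}

A function $F:\IR^m\to\IR$, where $m\in\IN_0$, is {\bf restricted analytic} if it vanishes
outside $[-1,1]^m$ and agrees on this cube with a power series $\widetilde F$ converging in a
neighbourhood of the cube. The language $\ma{L}_\an$ is that of ordered rings together with
symbols for these functions, in particular for the real constants. The theory of $\IR$ in this
language is $T_\an$. Adding the global exponential function gives $T_{\an,\exp}$.

\head{1.1 Fact {\rm (Denef and Van den Dries [2]; see [3, Section 2] for this form)}}
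{\it The theory $T_\an$ eliminates quantifiers once a symbol for $x\mapsto x^{-1}$, with
$0^{-1}=0$, is added to $\ma{L}_\an$.}

\vspace{0.4cm}
Let $M$ be a model of $T_\an$ and let $f$ be a real power series in $T=(T_1,\ldots,T_n)$ that is
{\bf convergent}, meaning convergent near $0$. On a small real box around $0$ the function $f$ is
$\ma{L}_\an$-definable. Hence it has a value $f(\varepsilon)\in M$ at each
$\varepsilon\in\mathfrak{m}_M^n$. A first order property of all real points near $0$ is also a
property of $\varepsilon$. In particular $f(\varepsilon)-f(0)$ is infinitesimal, and evaluation
respects sums, products and the substitution of series without constant term.

\subsection{General assumption and logarithms}

From now on $R$ is a model of $T_\an$ whose value group $\Gamma=v(R^*)$ has finite archimedean
rank $\ell$; that is, $\Gamma\setminus\{0\}$ has $\ell$ archimedean classes. As $R$ is real
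closed, $\Gamma$ is an ordered $\IQ$-vector space. Following [8], the ring
$R[X]=R[X_1,\ldots,X_\ell]$ carries the ordering extending that of $R$ for which
$$\IR<X_1\prec\ldots\prec X_\ell\prec\ma{I}_R.$$

\head{1.2 Remark}
{\it Let $M$ be an ordered field extension of $R$ and let $Y\in M^\ell$ satisfy
$\IR<Y_1\prec\ldots\prec Y_\ell\prec\ma{I}_R$. Then $R[X]\to M$, $P\mapsto P(Y)$, is an order
preserving embedding.}
\pf
Let $P=\sum a_\alpha X^\alpha\neq0$. Among the exponents whose coefficient has least valuation
let $\beta$ be the antilexicographically largest. For any other exponent $\alpha$ of $P$ the
quotient $(a_\alpha/a_\beta)Y^{\alpha-\beta}$ is infinitesimal. Indeed, either
$|a_\beta/a_\alpha|$ lies in $\ma{I}_R$ and so exceeds all powers of $Y_\ell$, or
$a_\alpha/a_\beta$ is bounded and the last non-zero entry of $\alpha-\beta$ is negative. Thus
$P(Y)$ has the sign of $a_\beta$. By the same argument in $R(X)$, so has $P$.
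\epf

\head{1.3 Definition {\rm ([8, Definitions 2.2 \& 2.4])}}
A {\bf logarithmic datum} $\mu=(s,\tau)$ consists of a section, i.e.\ a group homomorphism
$s:\Gamma\to R_{>0}$ with $v\circ s=\mathrm{id}$, and an embedding of ordered groups
$\tau:\Gamma\hookrightarrow\IR^\ell_\mathrm{anlex}$. Each $x\in R_{>0}$ is uniquely of the form
$s(\gamma)a(1+h)$ with $\gamma\in\Gamma$, $a\in\IR_{>0}$ and $h\in\mathfrak{m}_R$. Its
{\bf $\mu$-logarithm} is
$$\log_\mu(x)=-\big\langle\tau(\gamma),X\big\rangle+\log(a)+L(h)\in R[X],$$
where $L$ is the Taylor series of $\log(1+T)$.

\section{Monomials}

\head{2.1 Lemma}
{\it Let $E$ be a finite set of non-negative elements of a finite dimensional ordered
$\IQ$-vector space $V$. Then $V$ has a basis of positive elements $\delta_1,\ldots,\delta_d$ with
$E\subset\IN_0\delta_1+\ldots+\IN_0\delta_d$.}
\pf
Non-negative rational coordinates are enough, since we can divide the basis by a common
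denominator. We use induction on $\dim V$. Remove $0$ from $E$. If nothing remains, any basis of
positive elements will do. Otherwise $0$ is not a rational convex combination of elements of $E$,
so by linear separation some linear form $\lambda:V\to\IQ$ is positive on $E$. Let
$$\delta:=\min\big\{\gamma/\lambda(\gamma)\;\big\vert\;\gamma\in E\big\}>0.$$
Then $\lambda(\delta)=1$, and the elements $\gamma-\lambda(\gamma)\delta$ with $\gamma\in E$ are
non-negative and lie in $\ker\lambda$. Apply the inductive hypothesis to them and add $\delta$ to
the resulting basis of $\ker\lambda$.
\epf

\vspace{0.4cm}
For the rest of this section let $s$ be a section for $R$, let $S$ be a model of $T_\an$, and let
$s':\Gamma\to S_{>0}$ be a group homomorphism such that $s'(\gamma)$ is infinitesimal for all
$\gamma>0$. We compute in $R$ and $S$ at the same time, namely coordinatewise in $R\times S$. Put
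$$t^\gamma:=\big(s(\gamma),s'(\gamma)\big)\in R\times S.$$
Let $B$ be the set of all pairs
$$f(t^{\gamma_1},\ldots,t^{\gamma_n})\qquad
(n\in\IN_0,\ f\mbox{ convergent},\ \gamma_1,\ldots,\gamma_n\in\Gamma_{>0}),$$
and let $U$ be the set of those that have such a representation with $f(0)\neq0$. By adding dummy
variables, finitely many elements of $B$ can be written with the same
$\gamma_1,\ldots,\gamma_n$. Hence $B$ is a ring; it contains $t^\gamma$ for all $\gamma\geq0$.
The set $U$ is closed under inversion, since $1/f$ is convergent if $f(0)\neq0$.

\head{2.2 Lemma}
{\it Every non-zero $b\in B$ is of the form $t^\gamma u$ with $\gamma\in\Gamma$ and $u\in U$.}
\pf
Let $b=f(t^{\gamma_1},\ldots,t^{\gamma_n})$. By Lemma 2.1 the $t^{\gamma_i}$ are non-constant
monomials in $t^{\delta_1},\ldots,t^{\delta_d}$ for some $\IQ$-linearly independent $\delta_j>0$.
Substituting these monomials into $f$, we may assume that $\gamma_1,\ldots,\gamma_n$ are
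themselves $\IQ$-linearly independent.

By Dickson's lemma the non-empty support of $f$ has only finitely many minimal elements
$\alpha_1,\ldots,\alpha_m$ for the componentwise ordering of $\IN_0^n$. Assigning each term of
$f$ to one $T^{\alpha_j}$ that divides it, we get
$$f=T^{\alpha_1}f_1+\ldots+T^{\alpha_m}f_m$$
with convergent $f_j$ and $f_j(0)\neq0$. The weights $w_j:=\sum_i\alpha_{ji}\gamma_i$ are
pairwise distinct by linear independence. Let $w_1$ be the smallest. Then $t^{-w_1}b$ is the
value of the convergent series
$$f_1(T)+T_2'f_2(T)+\ldots+T_m'f_m(T)$$
at $T_i=t^{\gamma_i}$, $T_j'=t^{w_j-w_1}$. Its constant term is $f_1(0)\neq0$, so
$t^{-w_1}b\in U$.
\epf

\head{2.3 Proposition}
{\it For all $\gamma_1,\ldots,\gamma_n\in\Gamma$ the tuples
$\big(s(\gamma_1),\ldots,s(\gamma_n)\big)$ in $R$ and $\big(s'(\gamma_1),\ldots,s'(\gamma_n)\big)$
in $S$ satisfy the same $\ma{L}_\an$-formulas.}
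\pf
The set $K:=\{t^\gamma b\mid\gamma\in\Gamma,\ b\in B\}$ is a subring of $R\times S$, because
$t^\gamma b+t^\delta c=t^\gamma(b+t^{\delta-\gamma}c)$ for $\gamma\leq\delta$. By Lemma 2.2 its
non-zero elements are of the form $t^\gamma u$ with $u\in U$. Hence $K$ is closed under
inversion. Both coordinates of $u$ are infinitely close to the same non-zero real number, and
therefore
\begin{equation}
\mbox{the two coordinates of an element of $K$ have the same sign.}
\end{equation}

We check that $K$ is closed under each restricted analytic function $F$, say in $m$ variables.
Let $x\in R^m$ and $x'\in S^m$ with $(x_i,x_i')\in K$ for all $i$. By (1), applied to
$1\pm(x_i,x_i')$, either both or none of $x,x'$ lie in $[-1,1]^m$. If none does, then
$\big(F(x),F(x')\big)=0$. Suppose that both do. As the coordinates of $t^\gamma u$ are unbounded
for $\gamma<0$, each $(x_i,x_i')$ belongs to $B$. Write
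$(x_i,x_i')=f_i(t^{\delta_1},\ldots,t^{\delta_d})$ with common $\delta_j>0$, and let
$f:=(f_1,\ldots,f_m)$. The real point $f(0)$ is infinitely close to $x$, so it lies in
$[-1,1]^m$. Hence $g:=\widetilde F\circ f$ is a convergent series, and $F(f(z))=g(z)$ for all real
$z$ near $0$ with $f(z)\in[-1,1]^m$. It follows that
$$\big(F(x),F(x')\big)=g(t^{\delta_1},\ldots,t^{\delta_d})\in K.$$

Consequently the values of any term of $\ma{L}_\an\cup\{{}^{-1}\}$ at the two given tuples form a
pair in $K$. By (1) the tuples satisfy the same quantifier free formulas of this language, and
Fact 1.1 finishes the proof.
\epf

\section{The embedding theorem}

We write $\exp_S$ and $\log_S$ for the exponential function and the logarithm of a model $S$ of
$T_{\an,\exp}$.

\head{3.1 Definition {\rm ([8, Definition 3.1])}}
Let $S$ be a model of $T_{\an,\exp}$, let $\rho:R\hookrightarrow S$ be an $\ma{L}_\an$-embedding
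and let $Y\in S^\ell$. Extend $\rho$ to a ring homomorphism $\rho^Y:R[X]\to S$ by $X\mapsto Y$.
The triple $(S,\rho,Y)$ is a {\bf $T_{\an,\exp}$-companion} for the logarithmic datum $\mu$ if
\begin{itemize}
\item[(a)] $\rho^Y$ is an order preserving embedding, and
\item[(b)] $\log_S\big(\rho(x)\big)=\rho^Y\big(\log_\mu(x)\big)$ for all $x\in R_{>0}$.
\end{itemize}

\head{3.2 Theorem}
{\it Every logarithmic datum $\mu=(s,\tau)$ for $R$ admits a $T_{\an,\exp}$-companion
$(S,\rho,Y)$. For $S$ one can take any $|R|^+$-saturated model of $T_{\an,\exp}$.}
\pf
Such models exist by compactness; let $S$ be one. If $\ell=0$, then $R=\IR$ and $\rho$ is the
inclusion. So let $\ell\geq1$.

\step{1} Choose $\omega\in\ma{I}_S$ and set $Y_k:=\exp_S(\omega^k)$ for $1\leq k\leq\ell$. Since
$n\omega^k<\omega^{k+1}$ and $n\omega^\ell<\exp_S(\omega)$ for all $n\in\IN$, we have
\begin{equation}
\IR<Y_1\prec\ldots\prec Y_\ell\prec\exp_S(Y_1).
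\end{equation}
Consider the group homomorphism
$$s':\Gamma\to S_{>0},\quad\gamma\mapsto\exp_S\big(-\langle\tau(\gamma),Y\rangle\big).$$
If $\gamma>0$, the last non-zero entry of $\tau(\gamma)$ is positive, so
$\langle\tau(\gamma),Y\rangle\geq Y_1/n$ for some $n\in\IN$. Thus (2) gives
\begin{equation}
Y_\ell\prec s'(-\gamma)\quad\mbox{for all }\gamma>0.
\end{equation}

\step{2} By (3), $s'(\gamma)$ is infinitesimal for $\gamma>0$. So by Proposition 2.3 the
assignment $s(\gamma)\mapsto s'(\gamma)$ is a partial $\ma{L}_\an$-elementary map from $R$ to
$S$. By saturation it extends to an elementary $\ma{L}_\an$-embedding $\rho:R\hookrightarrow S$.

\step{3} If $x\in\ma{I}_R$, then $v(x)<0$ and $x>s(v(x)/2)$. Hence $\rho(x)>s'(v(x)/2)$, and
$Y_\ell\prec\rho(x)$ by (3). Together with (2) and Remark 1.2 this proves (a).

For (b) write $x\in R_{>0}$ as $s(\gamma)a(1+h)$, as in Definition 1.3. Then
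$\rho(x)=s'(\gamma)a\big(1+\rho(h)\big)$ and $\rho(L(h))=L(\rho(h))$. Therefore
$$\log_S\big(\rho(x)\big)=-\big\langle\tau(\gamma),Y\big\rangle+\log(a)+L\big(\rho(h)\big)
=\rho^Y\big(\log_\mu(x)\big).$$
\epf

\head{3.3 Remark}
The proof works for every tuple $Y$ satisfying (2). The tuple chosen in the arXiv version of [8]
has the form $Y_k=Z_k\log(t^{-1})$, where the $Z_k$ are positive elements of the coefficient
field and $\log(t^{-1})$ exceeds that field. For $\ell\geq2$ this gives $Y_1^2>Y_2$, whereas
$X_1^2<X_2$. So that choice does not preserve the ordering of $R[X]$. Theorem 3.2 shows that the
statement in [8] is nevertheless correct as it stands.

\head{3.4 Final remark}
We recall from [8, Sections 4 \& 5] how the theorem leads to integration. Let $F:\IR^q\to\IR$ be
constructible, that is, $F=\sum_i\varphi_i\prod_j\log(\psi_{ij})$ with finitely many
$\ma{L}_\an$-definable functions $\varphi_i$ and $\psi_{ij}>0$. Reading this expression in $R$,
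with $\log_\mu$ in place of $\log$, gives a function $F_{R,\mu}:R^q\to R[X]$. Since $\rho$ is
elementary, (b) yields
$$\rho^Y\big(F_{R,\mu}(a)\big)=F_S\big(\rho(a)\big)\quad\mbox{for all }a\in R^q,$$
where $F_S$ is the interpretation of $F$ in $S$. By (a), $F_{R,\mu}$ is independent of the
expression chosen for $F$.

Now let $(A_y)_{y\in\IR^q}$ be an $\ma{L}_\an$-definable family of subsets of $\IR^n$. Let $F(y)$
be the volume of $A_y$ if this is finite, and $-1$ otherwise. By [1] the function $F$ is
constructible. For $a\in R^q$ the measure of $A_a\subset R^n$ is defined to be $F_{R,\mu}(a)$,
with $-1$ read as $\infty$. If $(A'_z)$ is a second family with volume function $G$, then
$T_{\an,\exp}$ contains the sentence
$$\forall y\,\forall z\;\big(A_y=A'_z\rightarrow F(y)=G(z)\big).$$
Applying it in $S$ and using that $\rho^Y$ is injective, we see that the measure depends only on
the set $A_a$. Additivity and translation invariance transfer in the same way, and so does
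monotonicity because $\rho^Y$ preserves the ordering. The integral of a non-negative globally
subanalytic function is then the measure of its subgraph.

\vspace{1cm}
{\footnotesize\centerline{\bf References}
\begin{itemize}
\item[(1)] G. Comte, J.-M. Lion and J.-P. Rolin:
Nature log-analytique du volume des sous-analytiques.
{\it Illinois J. Math.} {\bf 44} (2000), no. 4, 884--888.
\item[(2)] J. Denef and L. van den Dries:
$p$-adic and real subanalytic sets.
{\it Ann. of Math.} {\bf 128} (1988), 79--138.
\item[(3)] L. van den Dries, A. Macintyre and D. Marker:
The elementary theory of restricted analytic fields with exponentiation.
{\it Ann. of Math.} {\bf 140} (1994), 183--205.
\item[(4)] L. van den Dries, A. Macintyre and D. Marker:
Logarithmic-exponential series.
{\it Ann. Pure Appl. Logic} {\bf 111} (2001), no. 1--2, 61--113.
\item[(5)] G. A. Elliott:
On totally ordered groups, and $K_0$.
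In: Ring theory (Waterloo, 1978), {\it Lecture Notes in Math.} {\bf 734}, Springer, 1979, 1--49.
\item[(6)] J. van der Hoeven:
Transseries and real differential algebra.
{\it Lecture Notes in Math.} {\bf 1888}, Springer, 2006.
\item[(7)] T. Kaiser:
Lebesgue measure and integration theory on non-archimedean real closed fields with archimedean
value group.
{\it Proc. Lond. Math. Soc.} {\bf 116} (2018), no. 2, 209--247.
\item[(8)] T. Kaiser:
Logarithms, constructible functions and integration on non-archimedean models of the theory of
the real field with restricted analytic functions with value group of finite archimedean rank.
{\it Fund. Math.} {\bf 256} (2022), 285--306. Cited according to arXiv:1803.00598.
\item[(9)] E. Kaplan and C. Kesting:
A dichotomy for $T$-convex fields with a monomial group.
{\it arXiv:2305.07749} (2023).
\item[(10)] M. de Moraes and J. Novacoski:
Perron transforms and Hironaka's game.
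{\it arXiv:1907.02094} (2019).
\item[(11)] O. Zariski:
Local uniformization on algebraic varieties.
{\it Ann. of Math.} {\bf 41} (1940), 852--896.
\end{itemize}}

\end{document}
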